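\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{step}{Step}
}
{\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem{remark}[definition]{Remark}
}

\newcommand{\sn}{S_n}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\subqed}{\quad\hbox{\framebox[2pt]{\rule{0pt}{3pt}}}}

\begin{document}

\title[Supersolvability, Thickness and Positivity]{Supersolvability, Thickness and Positivity of Flag Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

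\begin{abstract}
Stanley conjectured that Ehrenborg's flag function of a Cohen-Macaulay poset is Schur-positive whenever it is symmetric. We study this conjecture for locally rank-symmetric posets with an $\sn$ EL-labeling, a class containing every locally rank-symmetric supersolvable lattice. For all such posets we expand the flag function in elementary symmetric functions; the coefficients are sums of products of Crapo's beta invariants of intervals. We then show that if the poset is thick, meaning that every interval of rank $2$ has at least three middle elements, these coefficients are at least as large as they are for a projective geometry. This proves Stanley's conjecture for thick posets in the class, with $e$-positivity in place of Schur-positivity. If only two middle elements are guaranteed, $e$-positivity can fail, but the rank generating function is still $\gamma$-positive and hence unimodal.
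\end{abstract}

\maketitle

\section{Introduction}

Ehrenborg \cite{Eh} encoded the flag $f$-vector of a graded poset $P$ in a quasisymmetric function $F_P$. In \cite{St3}, Stanley observed that $F_P$ is symmetric when every interval of $P$ is rank-symmetric, and he conjectured that a symmetric $F_P$ is Schur-positive whenever $P$ is Cohen-Macaulay. The supporting examples include products of chains and subgroup lattices of abelian $p$-groups \cite{St3}, lattices of non-crossing partitions \cite{St4} and posets of shuffles \cite{SS}. Each of these was handled by computing $F_P$ for the family in question. McNamara \cite{Mc} proved that the supersolvable lattices are exactly the graded lattices with an $\sn$ EL-labeling, and that every poset with such a labeling carries a $0$-Hecke algebra action whose characteristic is $\omega F_P$. This accounts for the positivity of $F_P$ in the fundamental quasisymmetric basis, but leaves its Schur-positivity unexplained.

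In Section~\ref{sec-labelings} we review these labelings and give examples. Our two main results are stated in Section~\ref{sec-flag}. The first is an expansion of $F_P$ in elementary symmetric functions, valid for every locally rank-symmetric poset with an $\sn$ EL-labeling. It reduces $e$-positivity to the sign of one invariant of intervals, Crapo's beta invariant. We prove it in Section~\ref{sec-proof1}. The second, proved in Section~\ref{sec-proof2}, says that $F_P$ is $e$-positive when $P$ is also thick in the sense used for buildings, and gives a sharp lower bound for every coefficient. The thickness required does not depend on the rank, and it cannot be lowered.

We do not settle Stanley's conjecture for all supersolvable lattices. The end of Section~\ref{sec-proof2} describes what remains.

Two lines of earlier work are close to ours. The use of commuting operators to study symmetric functions is due to Fomin and Greene \cite{FG}, and the relations satisfied by our operators are the ones studied by Blasiak \cite{Bl} and by Blasiak and Fomin \cite{BF}. Those relations alone do not imply Schur-positivity. Secondly, $e$-positivity of vertical-strip LLT polynomials at $q+1$ was proved by D'Adderio \cite{DA}, and explicit expansions were given by Alexandersson and Sulzgruber \cite{AS} and, in the unicellular case, by Abreu and Nigro \cite{AN}. Our expansion specializes to a formula of this kind, and its grouping of labels by their largest elements is modeled on theirs.

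\section{EL-labelings and Rank Symmetry}\label{sec-labelings}

All posets in this paper are finite and graded, with $\zero$ and $\one$; we follow the terminology of \cite[Ch.~3]{ec1}. For $s\le t$ we write $\rk(s,t)$ for the rank of the interval $[s,t]$, and $\mu$ denotes the M\"obius function. We let $[n]=\{1,\dots,n\}$. Permutations are written as words, and $\Des(w)$ and $\inv(w)$ denote the descent set and the number of inversions of $w$.

\begin{definition}[\cite{Mc}]
Let $P$ have rank $n$. A labeling of the edges of its Hasse diagram is an \emph{$\sn$ EL-labeling} if
\begin{itemize}
\item[(i)] the labels along each maximal chain of $P$, read upwards, form a permutation of $[n]$, and
\item[(ii)] each interval has exactly one maximal chain with increasing labels.
\end{itemize}
\end{definition}

A poset with such a labeling is Cohen-Macaulay \cite{Bj}. A graded lattice has one if and only if it is supersolvable \cite{St2,Mc}.

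By (i), all maximal chains of an interval $[s,t]$ use the same set of labels, which we call $\Lambda(s,t)$. After its labels are renumbered in order, each interval is therefore itself $S_k$ EL-labeled, where $k$ is its rank. We write $N_w$ for the number of maximal chains of $P$ labeled by the permutation $w$.

Consider an interval of rank $2$ with labels $a<b$. One of its middle elements lies on the chain labeled $ab$, and all the others lie on chains labeled $ba$. The generator $U_i$ of the $0$-Hecke action in \cite{Mc} replaces the rank $i$ element of a maximal chain by the increasing choice. The following condition bounds the fibers of this operation from below.

\begin{definition}
Let $q$ be a positive integer. A poset is \emph{$q$-thick} if each of its intervals of rank $2$ has at least $q+1$ middle elements. It is \emph{thick} if it is $2$-thick.
\end{definition}

The $1$-thick lattices are exactly the relatively complemented ones \cite{Bj2}.

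\begin{definition}[\cite{St3}]
A poset is \emph{locally rank-symmetric} if each interval of rank $k$ has equally many elements of ranks $j$ and $k-j$, for all $j$ and $k$.
\end{definition}

It is convenient to express this with matrices indexed by $P$. Define
\[
Z(x)(s,t)=\begin{cases}x^{\rk(s,t)}&\text{if } s\le t,\\ 0&\text{otherwise.}\end{cases}
\]
The $(s,t)$ entry of $Z(x)Z(y)$ is $\sum_{s\le u\le t}x^{\rk(s,u)}y^{\rk(u,t)}$. So $P$ is locally rank-symmetric if and only if
\begin{equation}\label{eq:commute}
Z(x)Z(y)=Z(y)Z(x).
\end{equation}
In the presence of an $\sn$ EL-labeling, a lemma of Blasiak shows that it is enough to test intervals of rank $3$.

\begin{proposition}\label{rankthree}
An $\sn$ EL-labeled poset is locally rank-symmetric if and only if each interval of rank $3$ has as many atoms as coatoms.
\end{proposition}

\begin{proof}
Only the ``if'' direction needs proof. Let $u_i$ be the $0$--$1$ matrix of the edges labeled $i$. Any product of these matrices with a repeated index vanishes, and (ii) gives $Z(x)=(1+xu_1)\cdots(1+xu_n)$. In an interval with labels $a<b<c$, the atoms correspond to the chains labeled $abc$, $bac$ or $cab$, and the coatoms to those labeled $abc$, $acb$ or $bca$. Thus the hypothesis says that
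\begin{equation}\label{eq:switch}
u_bu_au_c+u_cu_au_b=u_au_cu_b+u_bu_cu_a\qquad(a<b<c).
\end{equation}
By \cite[Lemma~2.2]{Bl}, these relations and the vanishing of products with a repeated index imply that $E(x)=(1+xu_n)\cdots(1+xu_1)$ commutes with $E(y)$. Since $Z(x)=E(-x)^{-1}$, we obtain \eqref{eq:commute}.
\end{proof}

\begin{example}\label{subspaces}
Let $q$ be a prime power and let $B_n(q)$ be the lattice of subspaces of $\mathbb{F}_q^n$. Fix a complete flag $V_0\subset V_1\subset\cdots\subset V_n$, and label a cover $X\subset Y$ by the least $i$ with $Y\subseteq X+V_i$. This is an $\sn$ EL-labeling, and the increasing chain of an interval $[X,Y]$ consists of the subspaces $X+(Y\cap V_i)$. The lattice is $q$-thick and locally rank-symmetric, and $N_w=q^{\inv(w)}$.
\end{example}

\begin{example}\label{amalgam}
There are also infinitely many thick non-modular examples in each rank $n\ge3$. Call a subspace $X\in B_n(q)$ \emph{generic} if $V_1\not\subseteq X\not\subseteq V_{n-1}$. The non-generic subspaces form a sublattice containing the flag, and any subspace lying between two generic ones is generic. Form $L_K$ by replacing each generic $X$ with copies $(X,1),\dots,(X,K)$. Order $L_K$ by inclusion, except that copies with different indices are incomparable, and label its edges as in $B_n(q)$.

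An interval with a generic endpoint is isomorphic to an interval of $B_n(q)$. If both endpoints $X$ and $Y$ are non-generic, then so is every subspace $X+(Y\cap V_i)$, and the increasing chain is still unique. The generic subspaces between $X$ and $Y$, if there are any, correspond to the subspaces of $Y/X$ that neither contain a certain point nor lie in a certain hyperplane through it. Their numbers are rank-symmetric by projective duality. Hence $L_K$ is $\sn$ EL-labeled, $q$-thick and locally rank-symmetric.

Joins exist: the join of $(X,i)$ and $(Y,j)$ with $i\ne j$ is $X+Y+V_1$, and in every other case it is the appropriate copy of the sum. So $L_K$ is a supersolvable lattice. For $K\ge2$ it is not modular, since two atoms can have a join of rank $3$.
\end{example}

\begin{example}\label{array}
Let $Q=(q_{ab})_{1\le a<b\le n}$ be an array of nonnegative integers. For $I\subseteq[n]$, let $D(I)$ be the set of pairs $a<b$ with $a\notin I$ and $b\in I$. The elements of the poset $P_Q$ are the pairs $(I,f)$, where $f$ assigns to each $(a,b)\in D(I)$ an element of $[q_{ab}]$. We set $(I,f)\le(J,g)$ if $I\subseteq J$ and $f$ and $g$ agree on $D(I)\cap D(J)$.

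In an element between $(I,f)$ and $(J,g)$, the only values not prescribed by $f$ or $g$ belong to pairs inside $J-I$. So this interval is the poset obtained from the restriction of $Q$ to $J-I$. Labeling each edge by the element added to $I$ gives an $\sn$ EL-labeling, and $N_w$ is the product of the $q_{ab}$ over the pairs $a<b$ for which $b$ precedes $a$ in $w$. By Proposition~\ref{rankthree}, $P_Q$ is locally rank-symmetric provided that
\begin{equation}\label{eq:array}
(q_{ab}-q_{bc})(q_{ac}-1)=0\qquad(a<b<c).
\end{equation}
In particular, taking all $q_{ab}=q$ gives a $q$-thick, locally rank-symmetric poset with $N_w=q^{\inv(w)}$ for every positive integer $q$.
\end{example}

\section{Flag Symmetric Functions}\label{sec-flag}

Ehrenborg's function $F_P$ is determined by its restrictions to finitely many variables,
\[
F_P(x_1,\dots,x_m)=\sum_{\zero=t_0\le t_1\le\cdots\le t_m=\one}x_1^{\rk(t_0,t_1)}\cdots x_m^{\rk(t_{m-1},t_m)}.
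\]
This is the $(\zero,\one)$ entry of $Z(x_1)\cdots Z(x_m)$, so $F_P$ is symmetric when \eqref{eq:commute} holds. If $P$ is $\sn$ EL-labeled, then refining each multichain by increasing chains shows that
\[
F_P=\sum_{w\in\sn}N_w\,L_{\Des(w),n},
\]
where $L_{S,n}$ is Gessel's fundamental quasisymmetric function. A symmetric function is \emph{$e$-positive} if it is a nonnegative combination of products of the elementary symmetric functions $e_k$. Every $e$-positive function is Schur-positive.

\begin{definition}
The \emph{Crapo invariant} of an interval $[s,t]$ of rank $k\ge1$ is
\[
c(s,t)=(-1)^{k-1}\sum_{s\le u\le t}\mu(s,u)\,\rk(u,t).
\]
We abbreviate $c(\zero,\one)$ to $c(P)$.
\end{definition}

For geometric lattices this is the beta invariant of \cite{Cr}. It equals $1$ for an interval of rank $1$, and it equals $m-2$ for an interval of rank $2$ with $m$ middle elements.

\begin{definition}
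A chain $\zero=t_0<t_1<\cdots<t_r=\one$ in an $\sn$ EL-labeled poset is a \emph{record chain} if
\[
\max\Lambda(t_0,t_1)<\max\Lambda(t_1,t_2)<\cdots<\max\Lambda(t_{r-1},t_r).
\]
\end{definition}

Here is our first main result. It makes no assumption about thickness.

\begin{theorem}\label{expansion}
Let $P$ be a locally rank-symmetric poset with an $\sn$ EL-labeling. Then
\[
F_P=\sum_{t_0<\cdots<t_r}\ \prod_{i=1}^r c(t_{i-1},t_i)\,e_{\rk(t_{i-1},t_i)},
\]
where the sum is over all record chains of $P$.
\end{theorem}

In particular, $c(P)$ is the coefficient of $e_n$ in $F_P$. Applying the theorem to every interval gives an exact criterion.

\begin{corollary}\label{criterion}
For $P$ as in Theorem~\ref{expansion}, the flag functions of all intervals of $P$ are $e$-positive if and only if $c(s,t)\ge0$ for all $s<t$.
\end{corollary}

Next put $x_1=z$, $x_2=1$ and all other variables equal to $0$. Then $F_P$ becomes the rank generating function of $P$, while $e_1=1+z$, $e_2=z$ and $e_k=0$ for $k\ge3$. Only Crapo invariants of intervals of ranks $1$ and $2$ survive, and these are nonnegative when $P$ is $1$-thick.

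\begin{corollary}\label{gamma}
Let $P$ be as in Theorem~\ref{expansion} and suppose that $P$ is $1$-thick. Then there are nonnegative integers $\gamma_j$ with
\[
\sum_{t\in P}z^{\rk(\zero,t)}=\sum_j\gamma_j\,z^j(1+z)^{n-2j}.
\]
In particular, every locally rank-symmetric, relatively complemented supersolvable lattice is rank-unimodal.
\end{corollary}

For non-crossing partitions, an expansion of this form goes back to Simion and Ullman \cite{SU}.

To state our second main result, we set
\[
\Phi_n(q)=\sum_{w\in\sn}q^{\inv(w)}L_{\Des(w),n}.
\]
When $q$ is a prime power, this is the flag function of the projective geometry $B_n(q)$.

\begin{theorem}\label{thick}
Let $q\ge2$ and $n\ge1$, and let $P$ be a $q$-thick poset with an $\sn$ EL-labeling.
\begin{enumerate}
\item We have $c(P)\ge(q-1)(q^2-1)\cdots(q^{n-1}-1)$.
\item If $P$ is locally rank-symmetric, then both $\Phi_n(q)$ and $F_P-\Phi_n(q)$ are $e$-positive. The difference is zero if and only if every interval of rank $2$ has exactly $q+1$ middle elements.
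\end{enumerate}
\end{theorem}

\begin{corollary}\label{stanley}
Let $P$ be a thick, locally rank-symmetric poset with an $\sn$ EL-labeling; for example, let $P$ be a thick, locally rank-symmetric supersolvable lattice. Then $F_P$ is $e$-positive, and so $P$ satisfies Stanley's conjecture.
\end{corollary}

The involution $\omega$ takes products of the $e_k$ to products of complete homogeneous symmetric functions. So in the setting of Corollary~\ref{stanley}, the characteristic $\omega F_P$ of McNamara's $0$-Hecke action is also the Frobenius characteristic of a permutation representation of $\sn$, all of whose stabilizers are Young subgroups.

\section{Rank symmetry implies the expansion}\label{sec-proof1}

This section is devoted to the proof of Theorem~\ref{expansion}. The case $n=0$ is trivial, so let $n\ge1$. We split $P$ according to whether the largest label has been used:
\[
I=\{s\in P: n\notin\Lambda(\zero,s)\},\qquad J=P-I.
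\]
Then $I$ is an order ideal containing $\zero$, and $\one\in J$. Our goal is the recursion
\begin{equation}\label{eq:recursion}
F_P=\sum_{s\in I}F_{[\zero,s]}\;c(s,\one)\;e_{\rk(s,\one)}.
\end{equation}
We reach it in five steps. For $t\in J$, let $t^-$ be the element just below $t$ on the increasing chain of $[\zero,t]$. The last edge of that chain has label $n$, so $t^-\in I$.

\begin{step}\label{step:shadow}
If $s\in I$ and $t\in J$, then $s\le t$ if and only if $s\le t^-$.
\end{step}

Suppose $s\le t$. Since $n\in\Lambda(s,t)$, the increasing chain of $[s,t]$ ends in an edge $(t',t)$ labeled $n$. Appending $t$ to the increasing chain of $[\zero,t']$ gives an increasing chain of $[\zero,t]$. By uniqueness $t'=t^-$, and hence $s\le t^-$. The converse is clear.
\subqed

Let $C_1$ be the $I\times J$ matrix whose $(s,t)$ entry is $1$ if $s=t^-$ and $0$ otherwise. By Step~\ref{step:shadow}, the block form of $Z(x)$ with respect to $I$ and $J$ is
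\[
Z(x)=\begin{pmatrix}A(x)&xA(x)C_1\\0&B(x)\end{pmatrix}.
\]
The matrices $A(x)$ and $B(x)$ are unitriangular. Write $A(x)=1+xA_1+\cdots$ and $B(x)=1+xB_1+\cdots$. The diagonal blocks of \eqref{eq:commute} show that $A_1$ commutes with $A(y)$ and that $B_1$ commutes with $B(y)$. Define $I\times J$ matrices $C_2,C_3,\dots$ by
\[
C_{k+1}=C_kB_1-A_1C_k.
\]
Since $A_1$ and $B_1$ are supported on covers, $C_k(s,t)=0$ unless $s\le t$ and $\rk(s,t)=k$. In particular, $C_k=0$ for $k>n$.

\begin{step}\label{step:key}
For all $k\ge1$, we have $C_kB(y)=A(y)\,(C_k+yC_{k+1})$.
\end{step}

The upper right blocks of the two sides of \eqref{eq:commute} give
\[
yA(x)A(y)C_1+xA(x)C_1B(y)=xA(y)A(x)C_1+yA(y)C_1B(x).
\]
Taking the coefficient of $x$, we get
\[
yA_1A(y)C_1+C_1B(y)=A(y)C_1+yA(y)C_1B_1.
\]
As $A_1$ commutes with $A(y)$, this is the case $k=1$. The linear map $X\mapsto XB_1-A_1X$ commutes with left multiplication by $A(y)$ and with right multiplication by $B(y)$. Applying it to the identity for $k$ therefore gives the identity for $k+1$.
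\subqed

\begin{step}\label{step:product}
The upper right block of $Z(x_1)\cdots Z(x_m)$ is
\[
A(x_1)\cdots A(x_m)\sum_{k\ge1}e_k(x_1,\dots,x_m)\,C_k.
\]
\end{step}

This holds for $m=1$. Assume it for $m-1$, and write $\bar e_k=e_k(x_1,\dots,x_{m-1})$. After multiplying on the right by $Z(x_m)$, the upper right block is
\[
A(x_1)\cdots A(x_{m-1})\Bigl(x_mA(x_m)C_1+\sum_{k\ge1}\bar e_k\,C_kB(x_m)\Bigr).
\]
By Step~\ref{step:key}, this equals
\[
A(x_1)\cdots A(x_m)\Bigl(x_mC_1+\sum_{k\ge1}\bar e_k\,(C_k+x_mC_{k+1})\Bigr).
\]
The coefficient of $C_k$ in the bracket is $\bar e_k+x_m\bar e_{k-1}=e_k(x_1,\dots,x_m)$.
\subqed

It remains to recognize the entries of the matrices $C_k$.

\begin{step}\label{step:crapo}
If $s\in I$, $t\in J$, $s\le t$ and $\rk(s,t)=k$, then $C_k(s,t)=c(s,t)$.
\end{step}

Put $W=\sum_{k\ge1}(-1)^{k-1}C_k$. The alternating sum of the identities in Step~\ref{step:key} is
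\begin{equation}\label{eq:W}
WB(y)=A(y)\bigl((1-y)W+yC_1\bigr).
\end{equation}
Setting $y=1$ gives $C_1B(1)^{-1}=A(1)^{-1}W$. The upper right block of $Z(1)^{-1}$ is $-C_1B(1)^{-1}$. Using \eqref{eq:W}, we find that the upper right block of $Z(1)^{-1}Z(y)$ is
\[
A(1)^{-1}\bigl(yA(y)C_1-WB(y)\bigr)=(y-1)\,A(1)^{-1}A(y)\,W.
\]
Its derivative at $y=1$ is $W$. On the other hand, $Z(1)^{-1}$ is the matrix of the M\"obius function, so the $(s,t)$ entry of $Z(1)^{-1}Z(y)$ is $\sum_{s\le u\le t}\mu(s,u)y^{\rk(u,t)}$. The derivative of this at $y=1$ is $(-1)^{k-1}c(s,t)$. Since $W(s,t)=(-1)^{k-1}C_k(s,t)$, the claim follows.
\subqed

\begin{step}
The recursion \eqref{eq:recursion} holds, and it implies Theorem~\ref{expansion}.
\end{step}

Because $I$ is an order ideal, the $(\zero,s)$ entry of $A(x_1)\cdots A(x_m)$ is $F_{[\zero,s]}(x_1,\dots,x_m)$. So the $(\zero,\one)$ entry in Step~\ref{step:product}, together with Step~\ref{step:crapo}, gives \eqref{eq:recursion}.

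The last step of a record chain of $P$ must use the label $n$. Thus a record chain of $P$ is the same thing as an element $s\in I$ together with a record chain of $[\zero,s]$. Each such interval $[\zero,s]$ satisfies the hypotheses of the theorem and has smaller rank. Induction on $n$ completes the proof.
\qed

\begin{remark}
The labeling enters the proof of \eqref{eq:recursion} only through Step~\ref{step:shadow}. Hence \eqref{eq:recursion} also holds in any locally rank-symmetric lattice with a modular coatom $h$, on taking $I=[\zero,h]$ and $t^-=t\wedge h$.
\end{remark}

\section{Thickness implies positivity}\label{sec-proof2}

We turn to Theorem~\ref{thick}. Let $P$ be an $\sn$ EL-labeled poset of rank $n\ge1$. Rank symmetry will not be used until the last step. We begin by writing $c(P)$ as a signed count of maximal chains.

For $T\subseteq\{2,\dots,n\}$, let $w_T$ be the permutation that lists $\{2,\dots,n\}-T$ in decreasing order, then $1$, and then $T$ in increasing order. For instance, if $n=6$ and $T=\{4,6\}$, then $w_T=532146$.

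\begin{lemma}\label{hooks}
We have $\displaystyle c(P)=\sum_{T\subseteq\{2,\dots,n\}}(-1)^{|T|}N_{w_T}$.
\end{lemma}

\begin{proof}
If $u$ has rank $j$, then $(-1)^j\mu(\zero,u)$ is the number of maximal chains of $[\zero,u]$ with decreasing labels \cite{Bj}. Each of these extends uniquely by an increasing chain of $[u,\one]$. So $\sum_u\mu(\zero,u)\rk(u,\one)$ is the sum of $(-1)^j(n-j)$ over all pairs consisting of a maximal chain of $P$ and an index $j$ such that the first $j$ labels decrease and the remaining labels increase.

The label of such a chain is $w_T$ for some $T$, and the admissible indices for $w_T$ are $j=n-|T|-1$ and $j=n-|T|$. Together they contribute
\[
(-1)^{n-|T|-1}(|T|+1)+(-1)^{n-|T|}|T|=(-1)^{n-1-|T|}.
\]
Multiplying by $(-1)^{n-1}$ gives the result.
\end{proof}

Now suppose that $P$ is $q$-thick, with $q\ge2$.

\setcounter{step}{0}
\begin{step}\label{step:sort}
Suppose that $w$ has an ascent at position $i$, and let $w'$ be obtained by exchanging the letters in positions $i$ and $i+1$. Then $N_{w'}\ge qN_w$. Consequently, $N_w\ge q^{\inv(w)}$ for every $w$.
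\end{step}

The operator $U_i$ maps the chains labeled $w'$ to chains labeled $w$. The preimages of a given chain are obtained by replacing its rank $i$ element with any other middle element of the surrounding interval of rank $2$, so there are at least $q$ of them. The second claim follows by induction on $\inv(w)$, since one chain has the identity label.
\subqed

\begin{step}\label{step:ratio}
If $T\neq\emptyset$ and $i=\min T$, then $N_{w_T}\le q^{1-i}N_{w_{T-\{i\}}}$.
\end{step}

None of $2,\dots,i-1$ lies in $T$, so $w_T$ contains $i-1,\dots,2,1,i$ in consecutive positions. Moving $i$ to the left past these $i-1$ smaller letters produces $w_{T-\{i\}}$. Now apply Step~\ref{step:sort} to each of the $i-1$ exchanges.
\subqed

The exponential decay in $i$ is what makes the next step independent of the rank.

\begin{step}\label{step:bound}
We have $c(P)\ge\prod_{j=1}^{n-1}(q^j-1)$.
\end{step}

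Let $m(T)=\min T$ for $T\ne\emptyset$, and let $m(\emptyset)=n+1$. Each set of odd size is uniquely of the form $T\cup\{i\}$ with $|T|$ even and $2\le i<m(T)$. By Lemma~\ref{hooks} and Step~\ref{step:ratio},
\[
c(P)=\sum_{|T|\text{ even}}\Bigl(N_{w_T}-\sum_{i=2}^{m(T)-1}N_{w_{T\cup\{i\}}}\Bigr)
\ \ge\sum_{|T|\text{ even}}\theta_T\,N_{w_T},
\]
where $\theta_T=1-\sum_{i=2}^{m(T)-1}q^{1-i}$. Since $q\ge2$, every $\theta_T$ is positive. By Step~\ref{step:sort}, we may therefore replace $N_{w_T}$ in the last sum by $q^{\inv(w_T)}$ without increasing it.

Now $\inv(w_T)$ is the sum of $i-1$ over all $i\in\{2,\dots,n\}-T$. Hence
\[
\sum_{|T|\text{ even}}\theta_T\,q^{\inv(w_T)}=\sum_T(-1)^{|T|}q^{\inv(w_T)}=\prod_{i=2}^n(q^{i-1}-1).
\]
This proves part (1) of the theorem.
\subqed

\begin{step}
If $P$ is locally rank-symmetric, then part \textup{(2)} holds.
\end{step}

Let $\pi$ be a set partition of $[n]$ with blocks $B_1,\dots,B_r$, ordered by their largest elements. Let $w(\pi)$ be the permutation that lists $B_1,\dots,B_r$ in turn, each in increasing order. Refining by increasing chains shows that the number of record chains with $\Lambda(t_{i-1},t_i)=B_i$ for all $i$ is $N_{w(\pi)}$, which is at least $q^{\inv(w(\pi))}$.

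Every interval of $P$ is $q$-thick, so Step~\ref{step:bound} applies to it. Theorem~\ref{expansion} now shows that $F_P$ is the sum of an $e$-positive function and
\begin{equation}\label{eq:phi}
\sum_\pi q^{\inv(w(\pi))}\prod_{B\in\pi}(q-1)(q^2-1)\cdots(q^{|B|-1}-1)\,e_{|B|}.
\end{equation}
For the poset of Example~\ref{array} with all $q_{ab}=q$, every interval has $N_w=q^{\inv(w)}$, so each of the preceding inequalities is an equality. Thus \eqref{eq:phi} equals $\Phi_n(q)$, which is therefore $e$-positive.

Finally, if every interval of rank $2$ has exactly $q+1$ middle elements, then equality always holds in Step~\ref{step:sort}, and $F_P=\Phi_n(q)$. Otherwise the inequality there is strict for some $w$ and $i$. In that case $P$ has more than $\sum_wq^{\inv(w)}$ maximal chains, and the coefficients of $x_1\cdots x_n$ in $F_P$ and $\Phi_n(q)$ differ. This completes the proof of Theorem~\ref{thick}.
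\qed

\begin{remark}
The thickness hypotheses cannot be weakened. Take $K\ge2$ copies of the Boolean lattice of rank $3$ and identify their increasing maximal chains. The result is a $1$-thick supersolvable lattice with $2K+1$ atoms and $2K+1$ coatoms, and
\[
F_P=s_3+2K\,s_{21}+K\,s_{111}=e_1^3+(2K-2)\,e_2e_1+(1-K)\,e_3.
\]
So Corollary~\ref{stanley} does not give the right conclusion for $1$-thick lattices: this function is Schur-positive but not $e$-positive. Corollary~\ref{gamma} fails without $1$-thickness, as the chain of rank $2$ shows.
\end{remark}

Theorem~\ref{expansion} also yields positivity for posets that are not thick. For the posets of Example~\ref{array}, counting multichains and applying Lemma~\ref{hooks} give
\[
F_{P_Q}=\sum_{\kappa:[n]\to\mathbb{Z}_{>0}}x_{\kappa(1)}\cdots x_{\kappa(n)}\prod_{\substack{a<b\\ \kappa(a)>\kappa(b)}}q_{ab},
\qquad
c(P_Q)=\prod_{b=2}^n\Bigl(\prod_{a<b}q_{ab}-1\Bigr).
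\]
Hence $F_{P_Q}$ is $e$-positive whenever \eqref{eq:array} holds and every $q_{ab}$ is positive. If $q_{ab}=q$ on the edges of a natural unit interval graph and $q_{ab}=1$ elsewhere, then $F_{P_Q}$ is a unicellular LLT polynomial, and we recover the known $e$-positivity of these polynomials at positive integers $q$ \cite{DA,AS,AN}.

What happens when some Crapo invariants are negative? Relation \eqref{eq:switch} places $F_P$ within the scope of \cite[Theorems~1.3 and~2.1]{Bl}. These show that the coefficient of $s_\nu$ is nonnegative when $\nu$ is a hook or has the form $(a,2)$ or $(2,2,1^a)$. So every locally rank-symmetric $\sn$ EL-labeled poset of rank at most $5$ satisfies Stanley's conjecture. In degree $6$, however, there are nonnegative numbers $N_w$ that obey the linear relations coming from \eqref{eq:switch} and have generating function $s_{321}+s_{2211}-s_{222}$ \cite[\S3]{BF}. We do not know whether this behavior can occur in a poset.

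A positive answer in general would have substantial consequences. Fix $k\ge1$ and integers $z_1<\cdots<z_n$, and let $q_{ab}$ be $q$, $0$ or $1$ according as $z_b-z_a$ is less than, equal to or greater than $k$. Then \eqref{eq:array} holds, and $F_{P_Q}$ is the LLT polynomial, in the form of \cite{HHL}, of a $k$-tuple of horizontal strips. Stanley's conjecture for these posets thus amounts to the Schur-positivity of such polynomials at positive integers $q$, which was established using Kazhdan-Lusztig theory \cite{GH}. We close by asking about the remaining cases.

\begin{question}
Is $F_P$ Schur-positive for every locally rank-symmetric poset with an $\sn$ EL-labeling? Is this at least true when $P$ is $1$-thick?
\end{question}

\end{document}
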